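# The number of generalized numerical semigroups of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $d\ge2$, and let $n_g$ be the number of submonoids of $\mathbb N^d$ whose complement has $g$ elements. The best known upper bound on $n_g$ was superexponential. We prove that
$$n_g=r^g\exp\big(-(c_d+o(1))g^{1-1/d}\big),\qquad n_{g+1}/n_g\to r,$$
with explicit constants $r=r(d)$ and $c_d>0$. We also find the limit shape of a random such monoid. The proof reduces the count to a sharp large deviation bound for the number of missing sums of a random subset of $\mathbb N^d$.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A *generalized numerical semigroup* (GNS) is a submonoid $S\subseteq\mathbb N^d$ with finite complement. The points of the complement are its *gaps*, and their number is its *genus*. Let $n_g=n_{g,d}$ be the number of GNSs of genus $g$.

### Previous results

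For $d=1$, Bras-Amorós [2] conjectured that $n_{g+1}/n_g$ tends to the golden ratio $\varphi$. Zhai [18] proved this by showing that $n_g\sim C\varphi^g$.

Failla, Peterson and Utano [7] began the study of $n_g$ for $d\ge2$; see also Kaplan's survey [11]. Cisto, Delgado and García-Sánchez [4] computed small values and asked whether $n_{g,2}$ grows like $\varphi^{2g}$. Li [13] showed that it does not, and proved the best bounds known so far:
$$r^g e^{-O(g^{1-1/d})}\le n_g\le\big((2e+o(1))(\log g)^{d-1}\big)^g. \tag{1}$$
Here $r$ is the positive root of $x^{2^d}=(x+1)^{2^d-1}$. Li also showed that the subclass of GNSs of "depth 2" has growth rate $r$, and described the asymptotics of $n_g$ as wide open even for $d=2$. To my knowledge, no exponential upper bound was known for any $d\ge2$.

### New results

Fix $d\ge2$. Let $p\in(0,1)$ solve $p+p^{2^d}=1$, and put $q=1-p$. Then $r=p/q$. Define
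$$\alpha=2^{-d}+(1-2^{-d})q,\qquad \gamma=\binom d2(d!)^{-1/d},\qquad c_d=\frac{\gamma\log(1/p)}{\alpha^{1-1/d}}.$$

**Theorem 1.** As $g\to\infty$,
$$\log n_g=g\log r-c_d\,g^{1-1/d}+O\big(g^{1-1/d-1/(60d)}\big),$$
and $n_{g+1}/n_g\to r$.

For $d=2$ we have $r\approx2.6297$ and $c_2\approx0.337$. In contrast with dimension one, $n_g/r^g\to0$.

Write $\|y\|=y_1+\dots+y_d$ and $T_x=\{y\in\mathbb N^d:\|y\|<x\}$.

**Theorem 2.** Let $\ell=\frac12(d!\,g/\alpha)^{1/d}$. Fix $\varepsilon>0$ and any sets $W=W_g\subseteq T_{2\ell}\setminus T_\ell$. With probability $1-o(1)$, a uniformly random GNS $S$ of genus $g$ has the following properties.

- (a) $S\cap T_{(1-\varepsilon)\ell}=\{0\}$.
- (b) $\big||S\cap W|-p|W|\big|\le\varepsilon g$.
- (c) At most $\varepsilon g$ gaps lie outside $T_{2\ell}$, and no gap $z$ has both $\|z\|\ge(2+\varepsilon)\ell$ and $\min_i z_i\ge\varepsilon\ell$.

Both theorems follow from a result on missing sums that holds at every density.

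**Theorem 3.** Fix any $p\in(0,1)$ and put $q=1-p$. Let $X$ contain each point of $\mathbb N^d$ independently with probability $p$, and let $Z=\mathbb N^d\setminus(X+X)$. Then
$$\mathbb P(|Z|=k)\le q^{2^{-d}(k+\gamma k^{1-1/d})}\exp\big(O(k^{1-1/d-1/(60d)})\big). \tag{2}$$
Moreover, for each $\varepsilon>0$ there is $\sigma>0$ such that, for large $k$,
$$\mathbb P\big(|Z|=k,\ |Z\triangle T_{(d!k)^{1/d}}|>\varepsilon k\big)\le q^{2^{-d}(k+(\gamma+\sigma)k^{1-1/d})}. \tag{3}$$

By summation, the bound in (2) also holds for $\mathbb P(|Z|\ge k)$. In that form both $2^{-d}$ and $\gamma$ are best possible. Indeed, $X\cap T_m=\emptyset$ implies $Z\supseteq T_{2m}$, and for integers $m$ the formula $|T_m|=\binom{m+d-1}d$ gives
$$2^d|T_m|=|T_{2m}|+\gamma|T_{2m}|^{1-1/d}+O(m^{d-2}). \tag{4}$$
In dimension one, the estimate $\mathbb P(|Z|\ge k)=q^{k/2+o(k)}$ is due to Green and Morris [9]. See [3, 16] for extensions to small $p$.

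### Method and credit

The starting point is the fringe method of Martin and O'Bryant [14], in the form developed for lattice polytopes by Do, Kulkarni, Miller, Moon, Wellens and Wilcox [6]. A sum far from the vertices has many disjoint representations, so it is rarely missing. One can therefore control the missing sums by fixing the set on a fringe near the vertices and leaving the rest random.

We use this idea at the vertex of $\mathbb N^d$, with a fringe that grows with $k$. Lemma 8 is the estimate of [6] for the orthant. Proposition 9 is a converse to the fringe principle: a random set that misses $k$ sums almost always has an empty fringe of about $k/2^d$ points.

We also use the random semigroup model of [5], studied in $\mathbb N^d$ as $p\to0$ in [1], the Kleitman–Winston algorithm [12], compressions as in [8], and a variant of an argument of Meyer [15]. Apart from König's theorem and standard binomial and Chernoff–Hoeffding estimates, the only result we quote is the following.

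**Theorem A** (van Hintum, Spink and Tiba [10]). There are constants $C,c>0$, depending only on $d$, with the following property. If $A\subset\mathbb R^d$ is compact, has positive volume, and satisfies $\operatorname{vol}(\frac{A+A}2\setminus A)\le c\operatorname{vol}A$, then
$$\operatorname{vol}(\operatorname{conv}A\setminus A)\le C\operatorname{vol}\big(\tfrac{A+A}2\setminus A\big).$$

Throughout, $X$ and $Z$ are as in Theorem 3. In Sections 3–6, $p$ is arbitrary. In Sections 2 and 7, $p$ satisfies $q=p^{2^d}$. Implied constants may depend on $d$ and $p$.

## 2. From semigroups to missing sums

Put $k_*=g/\alpha$. Let $\langle X\rangle$ be the monoid generated by $X$. The set $Z$ is almost surely finite, by Lemma 8 below.

**Lemma 4.** Every family $\mathcal F$ of GNSs of genus $g$ satisfies
$$|\mathcal F|\le r^{g+1}\sum_{k>g}p^{-k}\,\mathbb P\big(|Z|=k,\ 0\notin X,\ \langle X\rangle\in\mathcal F\big). \tag{5}$$
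Also,
$$n_g\ge r^g\,p^{\gamma k_*^{1-1/d}}\exp\big(-O(g^{1-2/d}+\log g)\big). \tag{6}$$

*Proof.* For $S\in\mathcal F$, put $S^*=S\setminus\{0\}$. The finite set $G=S^*\setminus(S^*+S^*)$ generates $S$. The event $\mathcal E_S=\{G\subseteq X\subseteq S^*\}$ has probability $p^{|G|}q^{g+1}$. On this event $\langle X\rangle=S$, and $Z$ contains $0$, all the gaps, and $G$. Hence
$$r^{-(g+1)}=p^{-(g+1+|G|)}\,\mathbb P(\mathcal E_S)\le\mathbb E\big[p^{-|Z|}\mathbf 1_{\mathcal E_S}\big].$$
The events $\mathcal E_S$ are disjoint, so summing gives (5).

For (6) we count semigroups of depth 2, as in [13]. Let $m=\lfloor\ell\rfloor$, so that $|T_{2m}|=k_*+O(g^{1-1/d})$. Put $M=|T_{2m}|-|T_m|$ and $j=g+1-|T_m|$. Deleting $T_m\setminus\{0\}$ and any $j$ points of $T_{2m}\setminus T_m$ from $\mathbb N^d$ leaves a GNS of genus $g$. The definition of $\alpha$ gives $j=qM+O(g^{1-1/d})$. By Stirling's formula,
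$$n_g\ge\binom Mj\ge q^{-j}p^{j-M}\exp\big(-O(g^{1-2/d}+\log g)\big).$$
Finally, $q^{-j}p^{j-M}=r^{g+1}p^{2^d|T_m|-|T_{2m}|}$, and (4) applies. ∎

## 3. Fractional matchings

A *matching* is a finitely supported symmetric function $\omega:\mathbb N^d\times\mathbb N^d\to[0,1]$ whose row sums are at most 1. Its *size* is $|\omega|=\frac12\sum_{a,b}\omega(a,b)$. It *lives on* $V$ if it is supported on $V\times V$. Deleting the rows and columns indexed by a set $K$ lowers its size by at most $|K|$.

Let $E\subset\mathbb N^d$ be finite. An *$E$-matching* is a matching supported on pairs with $a+b\in E$. Let $\nu(E;K)$ be the largest size of an $E$-matching living on $\mathbb N^d\setminus K$, and put $\nu(E)=\nu(E;\emptyset)$.

A pair of finite sets $(K_1,K_2)$ *covers* $E$ if $a+b\in E$ implies $a\in K_1$ or $b\in K_2$. In that case $2\nu(E)\le|K_1|+|K_2|$.

We order $\mathbb N^d$ coordinatewise and write $\overline E$ for the smallest down-set containing $E$.

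**Lemma 5.**

- (a) For every finite $K$ there are $K_1,K_2$ such that $|K_1|+|K_2|\le2\nu(E;K)$ and $(K\cup K_1,K\cup K_2)$ covers $E$.
- (b) There is a map $K\mapsto K^\downarrow$, from finite sets to down-sets of the same size, such that $(K_1^\downarrow,K_2^\downarrow)$ covers $\overline E$ whenever $(K_1,K_2)$ covers $E$.
- (c) $\nu(E)=\nu(\overline E)$.

*Proof.* (a) Take two copies of $\mathbb N^d\setminus K$, and join $a$ in the first to $b$ in the second if $a+b\in E$. If this bipartite graph has $m$ disjoint edges, averaging their indicator with its transpose gives an $E$-matching of size $m/2$. Now apply König's theorem.

(b) To compress a set in direction $i$, replace its intersection with each line in that direction by an initial segment of the same size. This preserves the property of being compressed in another direction. So compressing in directions $1,\dots,d$ in turn gives a down-set $K^\downarrow$.

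Consider one step, say in direction $d$. If $(K_1,K_2)$ covers the point $(w+w',f)$, then the column of $K_1$ over $w$ and the column of $K_2$ over $w'$ have total size at least $f+1$. Hence, after compression, $x+x'\le f$ implies $(w,x)\in K_1$ or $(w',x')\in K_2$. So the compressed pair covers the downward closure of the covered set in this direction. After all $d$ steps it covers $\overline E$.

(c) Part (a) with $K=\emptyset$ and part (b) give $\nu(\overline E)\le\nu(E)$. The reverse inequality is trivial. ∎

The next lemma shows that a matching with small entries is hard for $X$ to avoid.

**Lemma 6.** Let $\omega$ be a matching living on a finite set $V$, with all entries at most $1/D$ and $|\omega|\ge t\ge0$. Then
$$\mathbb P(\omega\text{ vanishes on }X\times X)\le q^t(|V|+1)^{1+O(t/D)}.$$

*Proof.* Choose $\tau>0$ with $(1-p^2)^{1/(2\tau)}=q$, and fix an ordering of $V$. Suppose $\omega$ vanishes on $X\times X$. Start with $K=J=\emptyset$. While $|K|<t$ and some $a\in V\setminus K$ has $\sum_{b\notin K}\omega(a,b)>\tau$, take the first such $a$ and do the following.

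- If $a\notin X$, add $a$ to $K$.
- If $a\in X$, add $a$ to $J$, and add to $K$ all $b$ with $\omega(a,b)>0$.

Throughout, $X\cap K=\emptyset$. A step of the second kind adds more than $\tau D$ new points to $K$, so $|J|\le1+t/(\tau D)$. The final set $J$ determines the whole run. It therefore suffices to show that each $J$ occurs with probability at most $q^t$.

This is clear if the final $K$ has $|K|\ge t$. Otherwise, the restriction of $\omega$ to $V\setminus K$ has size at least $t-|K|$ and row sums at most $\tau$. Choose a maximal family of disjoint sets $\{a,b\}\subseteq V\setminus K$ with $\omega(a,b)>0$, allowing $a=b$. If it has $m$ members, maximality gives $2m\tau\ge t-|K|$. The set $X$ avoids $K$ and contains none of these $m$ sets. This has probability at most $q^{|K|}(1-p^2)^m\le q^t$. ∎

We now construct large matchings. The slice terms in the next lemma are the source of the second-order term in Theorem 1.

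**Lemma 7.** Let $I$ be a set of $d-1$ coordinates, let $s_i\in\mathbb N$ for $i\in I$, and put
$$\mu=2^{-d}\Big(|E|+\frac12\sum_{i\in I}|E\cap\{z_i=s_i\}|\Big).$$

- (a) $\nu(E)\ge\mu$.
- (b) Suppose that all $s_i\ge R$ for some integer $R\ge1$, and that $E$ meets $N$ lines parallel to the remaining axis. Then there is $E^\circ\subseteq E$ with $|E^\circ|\le N+R^d$, and an $E^\circ$-matching of size at least $\mu-R^d$ whose entries are at most $R^{-1/2}$.

*Proof.* We first build a one-dimensional kernel. Fix $s\in\mathbb N$ and let $\beta=(1+u)/2$. Define polynomials in $u$ by
$$P_v=\beta^v\quad(0\le v<s),\qquad P_{s+2j}=u^j\beta^s,\quad P_{s+2j+1}=u^j\beta^{s+1}\quad(j\ge0).$$
The coefficients of $P_v$ form a probability distribution on $\{0,\dots,v\}$ that is symmetric about $v/2$. Put
$$\rho_s(v)=\tfrac12+\tfrac14\mathbf 1_{v=s},\qquad \kappa_s(w,w')=\rho_s(w+w')\,[u^w]P_{w+w'}.$$
Then $\kappa_s$ is symmetric. Its row sums equal 1, because
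$$\sum_v\rho_s(v)P_v=\frac{1-\beta^s}{1-u}+\frac{\beta^s}4+\frac{\beta^s(1+\beta)}{2(1-u)}=\frac1{1-u}.$$
The coefficients of $\beta^m$ are at most $m^{-1/2}$ for $m\ge1$. So $\kappa_s(w,w')\le R^{-1/2}$ whenever $\min(s,w+w')\ge R$.

Assume $I=\{1,\dots,d-1\}$. For $w,w',v\in\mathbb N^{d-1}$, let $\kappa(w,w')=\prod_i\kappa_{s_i}(w_i,w_i')$ and $\rho(v)=\prod_i\rho_{s_i}(v_i)$. Then
$$\sum_{w+w'=v}\kappa(w,w')=\rho(v),\qquad 1\ge\rho(v)\ge2^{1-d}\big(1+\tfrac12\#\{i:v_i=s_i\}\big).$$

Let $h_v$ be the number of points of $E$ in the column over $v$. Given integers $J_v\ge1$, let $E^\circ$ consist of the highest $\min(J_v,h_v)$ points of $E$ in each column. Define
$$\omega\big((w,x),(w',x')\big)=\frac{\kappa(w,w')}{J_{w+w'}}\,\mathbf 1\big[(w+w',x+x')\in E^\circ\big].$$
For given $(w,x)$ and $w'$, at most $J_{w+w'}$ values of $x'$ contribute. So $\omega$ is a matching.

If $h_v\ge J_v$, each point $(v,f)\in E^\circ$ has $f+1\ge h_v-J_v+1$. If $h_v<J_v$, then $h_v-J_v+1\le0$. Hence
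$$|\omega|\ge\frac12\sum_v\rho(v)(h_v-J_v+1)\ge\mu-\sum_v(J_v-1).$$
For (a), take all $J_v=1$. For (b), take $J_v=R$ if $v\in[0,R)^{d-1}$, and $J_v=1$ otherwise. ∎

## 4. Finding the fringe

Let $k$ be large, and put
$$L=k^{1/d},\qquad\eta=\tfrac1{50},\qquad\delta=L^{\eta-1},\qquad\Delta=\delta k=L^{d-1+\eta}.$$
The notation $\tilde O$ hides powers of $\log k$. Call an event *negligible* if its probability is $O(q^{k/2^d+\Delta})$. Write $\pi(z)=\prod_i(z_i+1)$.

**Lemma 8.** The set $Z$ is almost surely finite. For a suitable constant $C_1$, the down-set $H=\{z:\pi(z)\le C_1k\}$ satisfies $\mathbb P(Z\not\subseteq H)\le q^k$. Every antichain in $H$ has size $\tilde O(L^{d-1})$. Consequently $H$ contains at most $\exp\tilde O(L^{d-1})$ antichains, and as many down-sets.

*Proof.* As in [6], the box $\mathbb N^d\cap(z-\mathbb N^d)$ splits into at least $\pi(z)/2$ disjoint sets $\{a,z-a\}$. Thus $\mathbb P(z\in Z)\le(1-p^2)^{\pi(z)/2}$. At most $j^d$ points have $\pi(z)=j$, so summing over $z$ proves the first two claims.

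Deleting a largest coordinate of $z\in H$ leaves a point $w\in\mathbb N^{d-1}$ with $\pi(w)\le x:=(C_1k)^{1-1/d}$. There are at most $x(1+\log x)^{d-2}$ such points. So $H$ is covered by $\tilde O(L^{d-1})$ axis-parallel lines, and an antichain meets each of them at most once. Finally, $|H|\le(C_1k)^d$, and a finite down-set is determined by its maximal elements. ∎

We next define a small family of possible fringes. Partition $\mathbb N$ into intervals $[b_j,b_{j+1})$, where $b_0=0$ and $b_{j+1}=b_j+1+\lfloor\delta b_j\rfloor$. The largest element of each interval is at most $1+\delta$ times the smallest. A *block* is a product of $d-1$ of these intervals. For distinct blocks $B$, the sets $B+B$ are disjoint.

Let $\mathcal K$ be the family of subsets of $H$ of the form $\bigcup_B B\times[0,m_B)$, with $m_B\in\mathbb N$. Only $O(\delta^{-1}\log k)$ of the intervals meet $[0,C_1k]$, so
$$\log|\mathcal K|=\tilde O(\delta^{1-d})=\tilde O(L^{d-1-\eta}). \tag{7}$$

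**Proposition 9.** Outside a negligible event, the following holds whenever $|Z|=k$. We have $Z\subseteq H$, and there are $K_0\in\mathcal K$, a down-set $Y\subseteq H$ and a finite down-set $K$ such that:

- (i) $X\cap K_0=\emptyset$, and $2y\in Y$ for every $y\in K_0$;
- (ii) $(K,K)$ covers $Y$;
- (iii) $|Y\triangle Z|=O(\Delta)$, $\ |K_0|=k/2^d+O(\Delta)$, and $|K|\le k/2^d+O(\Delta)$.

*Proof.* By Lemma 8 we may assume that $Z\subseteq H$. We attach a short record to $X$, and bound the probability of each record in two ways.

*The record.* Let $D=\lceil\log^2k\rceil$. For $1\le j\le D$, let $Z_j$ be the set of maximal elements of $Z\setminus(Z_1\cup\dots\cup Z_{j-1})$. Put $Y=\overline{Z_D}$ and $h=|Y|-k$. Then $\overline{Z_j}\supseteq Y$ for every $j$. Also $Z\setminus Y\subseteq\bigcup_jZ_j$, so Lemma 8 gives
$$|Z\setminus Y|\le\Delta,\qquad0\le|Y\setminus Z|\le h+\Delta. \tag{8}$$

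For a block $B$ with largest point $w_B$, let $F_B$ be the number of points of $Y$ in the column over $2w_B$. Then $(B+B)\times[0,F_B)\subseteq Y$. Let $m_B$ be the minimum of $\lceil F_B/2\rceil$ and the heights of the points of $X$ in $B\times\mathbb N$. Put
$$K_0=\bigcup_BB\times[0,m_B),\qquad t=k/2^d-|K_0|.$$
Then (i) holds, and $K_0\in\mathcal K$.

The *record* of $X$ is $(Z_1,\dots,Z_D,K_0)$. There are $e^{o(\Delta)}$ possible records. Fix one that occurs, and let $P$ be the probability that it occurs.

*First bound.* Let $\nu_0=\min_j\nu(Z_j;K_0)$. By Lemmas 5(c) and 7(a),
$$\nu_0\ge\nu(Y)-|K_0|\ge t+h/2^d. \tag{9}$$
For each $j$, choose a $Z_j$-matching of size at least $\nu_0$ living on $H\setminus K_0$. These matchings have disjoint supports, so their average has entries at most $1/D$. If the record occurs, this average vanishes on $X\times X$, and $X$ avoids $K_0$. By independence and Lemma 6,
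$$P\le q^{|K_0|+\nu_0}\exp\big(O(\log k+\nu_0/\log k)\big). \tag{10}$$

*Second bound.* Let $U=\bigcup_BB\times[m_B,F_B-m_B)$, which is disjoint from $K_0$. We show that $U$ is large when $t$ is large, and that $X$ has few points in $U$ when $h$ is small.

For $v\in\mathbb R_{\ge0}^{d-1}$, let $F(v)$ be the size of the column of $Y$ over $\lfloor v\rfloor$. This function is non-increasing and has integral $|Y|$. For $v\in B+[0,1)^{d-1}$ we have $(1+\delta)v\ge w_B$, so $F(2(1+\delta)v)\le F_B$. Integrating gives
$$2|K_0|+|U|\ge\sum_B|B|F_B\ge(2+2\delta)^{1-d}|Y|\ge2^{1-d}k-O(\Delta).$$
Hence $|U|\ge2t-O(\Delta)$.

If $U$ meets $B\times\mathbb N$, then $m_B<F_B/2$, so $X$ has a point $a_B\in B\times\{m_B\}$. Translation by $a_B$ maps $X\cap U\cap(B\times\mathbb N)$ into $(B+B)\times[0,F_B)$ and into $X+X$, and therefore into $Y\setminus Z$. The images for distinct blocks are disjoint. By (8), $|X\cap U|\le h+\Delta$.

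Choose $C>0$ with $q+pq^C=q^{3/4}$. Markov's inequality applied to $q^{C|X\cap U|}$ gives
$$P\le q^{|K_0|+\frac34|U|-C(h+\Delta)}\le q^{k/2^d+t/2-Ch-O(\Delta)}. \tag{11}$$

*Conclusion.* The records with $P\le q^{k/2^d+2\Delta}$ together form a negligible event. Consider any other record, and put $\xi=\nu_0-t$. Then (8)–(11) give
$$-\Delta\le h\le2^d\xi,\qquad\xi\le O(\nu_0/\log k)+O(\Delta),\qquad t\le2Ch+O(\Delta).$$
Therefore
$$\nu_0=t+\xi\le(2^{d+1}C+1)\xi+O(\Delta)\le O(\nu_0/\log k)+O(\Delta).$$
So $\nu_0=O(\Delta)$. It follows that $|\xi|$, $|h|$ and $|t|$ are $O(\Delta)$, which gives the first two estimates in (iii).

Finally, choose $j$ attaining $\nu_0$. By Lemma 5(a), there is a set $K'$ of size at most $|K_0|+2\nu_0$ such that $(K',K')$ covers $Z_j$. By Lemma 5(b), the set $K=(K')^\downarrow$ satisfies (ii) and (iii). ∎

Call $X$ *structured* if $|Z|=k$ and the conclusions of Proposition 9 hold. In that case, Lemma 7(a) gives, for every $i$,
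$$|Y\cap\{z_i=0\}|\le2\big(2^d\nu(Y)-|Y|\big)\le2\big(2^d|K|-|Y|\big)=O(\Delta). \tag{12}$$
Since $Y$ is a down-set and $|Z\setminus Y|=O(\Delta)$, the set $Z$ meets only $O(\Delta)$ lines in each coordinate direction.

Outside the fringe, $X$ behaves like a random set in the following sense.

**Corollary 10.** Fix $c>0$. For each pair $(K_0,Y)$ arising from a structured set, let $\mathcal E(K_0,Y)$ be an event whose probability, conditional on $X\cap K_0=\emptyset$, is at most $\exp(-cL^{d-1/2})$. Then the event that $X$ is structured with a pair for which $\mathcal E(K_0,Y)$ holds is negligible.

*Proof.* There are $e^{o(\Delta)}$ pairs. Each contributes at most $q^{k/2^d-O(\Delta)}\exp(-cL^{d-1/2})$, and $\Delta=o(L^{d-1/2})$. ∎

## 5. An isoperimetric inequality

Put $R=\lceil L^{2/5}\rceil$.

**Proposition 11.** If $X$ is structured, there are a set $I$ of $d-1$ coordinates and integers $s_i\ge R$ such that
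$$\frac12\sum_{i\in I}|Z\cap\{z_i=s_i\}|\ge\Gamma L^{d-1}, \tag{13}$$
where $\Gamma=\gamma-L^{-\eta}$. If also $|Z\triangle T_{(d!k)^{1/d}}|>\varepsilon k$ and $k$ is large in terms of $\varepsilon$, we may take $\Gamma=\gamma+2\sigma$, where $\sigma=\sigma(\varepsilon)>0$.

*Proof.* For $E\subset\mathbb N^d$, write $\hat E=E+[0,1)^d$. Let $\mathcal O=\mathbb R_{\ge0}^d$. In this proof, $2A$ denotes the dilate of a set $A$.

*Step 1: the complement of $\hat Z$ is nearly convex.* Let $A=(\mathbb N^d\setminus K)+\mathcal O=\mathcal O\setminus\hat K$. The set $G=\mathcal O\setminus2A$ has volume $2^d|K|$. Since $(K,K)$ covers the down-set $Y$, the set $\hat Y$ is disjoint from $A+A$. Hence $\hat Y\subseteq G$, and
$$\operatorname{vol}\big((A+A)\setminus2A\big)\le\operatorname{vol}(G\setminus\hat Y)=2^d|K|-|Y|=O(\Delta).$$
Apply Theorem A to $A\cap[0,x]^d$, for which its hypothesis holds once $x$ is large. Letting $x\to\infty$ gives $\operatorname{vol}(\operatorname{conv}A\setminus A)=O(\Delta)$.

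Put $\Omega=\mathcal O\setminus2\operatorname{conv}A$. Both $\Omega$ and $\hat Y$ fill all but $O(\Delta)$ of the volume of $G$. Thus
$$\operatorname{vol}(\Omega\triangle\hat Y)=O(\Delta),\qquad\operatorname{vol}(\Omega\triangle\hat Z)=O(\Delta). \tag{14}$$

*Step 2: choosing the slices.* Let $\Omega'=\{x\in\mathcal O:x+(2R,\dots,2R)\in\Omega\}$. This is a bounded down-set, and $Q=\mathcal O\setminus\Omega'$ is a convex polyhedron. By (12) and (14), the volume of $\Omega'$ is $V=k+O(R\Delta)$.

Let $a_i>0$ be the $(d-1)$-dimensional volume of $\Omega'\cap\{x_i=0\}$. Since $\Omega$ is a down-set, $\operatorname{vol}(\Omega\cap\{R\le x_i<2R\})\ge Ra_i$. By (14), some integer $s_i\in[R,2R)$ satisfies
$$|Z\cap\{z_i=s_i\}|\ge a_i-O(\Delta/R). \tag{15}$$

*Step 3: comparison with a simplex.* Fix $y\in Q$, and apply the divergence theorem on $\Omega'$ to the field $x\mapsto x-y$. The coordinate faces contribute $\sum_ia_iy_i$. The rest of the boundary lies in facets of $Q$. There the outward normal $\mathbf n$ of $\Omega'$ points into $Q$, so $(x-y)\cdot\mathbf n\le0$ by convexity. Hence $d\,V\le\sum_ia_iy_i$.

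Write $a_i=\lambda_i\,d\,(d!)^{-1/d}V^{1-1/d}$. We have shown that
$$\Omega\supseteq\Omega'\supseteq\Big\{y\in\mathcal O:\sum_i\lambda_iy_i<(d!V)^{1/d}\Big\}. \tag{16}$$
This simplex has volume $V/\prod_i\lambda_i$, so $\prod_i\lambda_i\ge1$. The arithmetic mean $\bar\lambda$ of the $\lambda_i$ is therefore at least 1.

Let $I$ omit an index for which $a_i$ is smallest. Then
$$\frac12\sum_{i\in I}a_i\ge\frac{d-1}{2d}\sum_{i=1}^da_i=\gamma\bar\lambda V^{1-1/d}.$$
Both $R\Delta/k$ and $\Delta/(RL^{d-1})$ are $o(L^{-\eta})$. With (15), this proves the first claim.

For the second claim, note that $\prod_i\lambda_i\ge1$ and $\bar\lambda\to1$ force every $\lambda_i\to1$, by compactness and the equality case of the AM–GM inequality. So there is $\sigma'=\sigma'(\varepsilon)>0$ with the following property. If $\bar\lambda\le1+\sigma'$ and $k$ is large, then by (14) and (16), $Z$ contains all but $\varepsilon k/3$ points of $T_{(d!k)^{1/d}}$. Both sets have $k+o(k)$ points, so their symmetric difference then has at most $\varepsilon k$ points. Under the hypothesis of the second claim we therefore have $\bar\lambda>1+\sigma'$, and $\sigma=\gamma\sigma'/4$ works. ∎

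## 6. Proof of Theorem 3

Let $\Gamma$ be either value from Proposition 11, and put $\mu=2^{-d}(k+\Gamma L^{d-1})$. By Propositions 9 and 11, both (2) and (3) follow from the bound
$$\mathbb P\big(X\text{ is structured and (13) holds for some }I\text{ and }s_i\ge R\big)\le q^\mu\exp\tilde O(L^{d-1-\eta}). \tag{17}$$
The fringe $K_0$ accounts for all but $O(\Delta)$ of the exponent $\mu$. We obtain the remainder from a matching that uses very few missing sums.

Fix a set $X$ in the event of (17). Apply Lemma 7(b) to $Z$, and delete the rows and columns indexed by $K_0$. Note that $R^d=O(L^{d-1-\eta})$, and recall that $Z$ meets $O(\Delta)$ lines in each direction. We get a set $Z^\circ\subseteq Z$ with $|Z^\circ|\le C_2\Delta$, for a constant $C_2$, and a $Z^\circ$-matching $\omega$ living on $H\setminus K_0$. Its entries are at most $R^{-1/2}$, and
$$|\omega|\ge\mu-|K_0|-R^d.$$

Form $Z'$ by keeping each point of $Z^\circ$ independently with probability $\theta=R^{-1/4}$. Put
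$$\omega'(a,b)=\theta^{-1}\omega(a,b)\,\mathbf 1[a+b\in Z'].$$
Each row sum of $\omega'$ has mean at most 1 and is a sum of independent terms in $[0,R^{-1/4}]$. By Chernoff's bound, it exceeds $1+R^{-1/10}$ with probability at most $\exp(-R^{1/20}/3)$. Likewise, $|Z'|>2C_2\theta\Delta$ with probability at most $\exp(-C_2\theta\Delta/3)$.

These failure probabilities are smaller than every power of $1/k$, even after summing over the rows. On the other hand, $|\omega'|\le|H|/\theta$ always, and $\mathbb E|\omega'|=|\omega|$. So some outcome has no failure and satisfies $|\omega'|\ge|\omega|-1$. Take such an outcome and divide $\omega'$ by $1+R^{-1/10}$.

We have $\mu-|K_0|=O(\Delta)$ and $\Delta R^{-1/10}\le L^{d-1-\eta}$. So, for a constant $C_3$, we have found a pair $(K_0,Z')$ with $X\cap K_0=\emptyset$ and $Z'\subseteq Z$ that has the following properties.

1. $K_0\in\mathcal K$ and $|K_0|=k/2^d+O(\Delta)$.
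2. $Z'\subseteq H$ and $|Z'|\le2C_2\theta\Delta$.
3. Some $Z'$-matching living on $H\setminus K_0$ has entries at most $R^{-1/4}$ and size at least $t:=\max(0,\mu-|K_0|-C_3L^{d-1-\eta})$.

These three properties do not refer to $X$. By (7), at most $\exp\tilde O(L^{d-1-\eta})$ pairs have them. For each such pair $t=O(\Delta)$, so Lemma 6 gives
$$\mathbb P(X\cap K_0=\emptyset,\ Z'\subseteq Z)\le q^{|K_0|+t}(|H|+1)^{1+O(\Delta R^{-1/4})}\le q^\mu\exp\tilde O(L^{d-1-\eta}).$$
A union bound proves (17). ∎

## 7. Proofs of Theorems 1 and 2

Now $q=p^{2^d}$, so $p^{-k}q^{k/2^d}=1$. Let $\mathcal G$ be the event that $0\notin X$ and $S=\langle X\rangle$ has genus $g$. Given events $\mathcal E_k$, define their *weight* to be
$$\sum_{k>g}p^{-k}\,\mathbb P(|Z|=k,\ \mathcal G,\ \mathcal E_k).$$
By (5), events of weight $o(n_gr^{-g})$ change our bound on the size of any family of GNSs by only $o(n_g)$, so we may discard them. By (6), this applies to events of weight at most $p^{(\gamma+c)k_*^{1-1/d}}$ for a fixed $c>0$. In particular it applies to negligible events. So we may assume that $X$ is structured.

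### The estimate for $\log n_g$

Let $k_-=k_*(1-g^{-1/(4d)})$. We first discard the range $g<k<k_-$, in which $L\asymp g^{1/d}$.

Every gap of $S$ lies in $Z\setminus X$, so $|Y\setminus X|\ge g-O(\Delta)$. Now fix a pair $(K_0,Y)$, and note that $K_0\subseteq Y$. Conditional on $X\cap K_0=\emptyset$, the variable $|Y\setminus X|$ has mean
$$|K_0|+q(|Y|-|K_0|)=\alpha k+O(\Delta).$$
Since $g-\alpha k>g^{1-1/(4d)}$, the required deviation from the mean is at least a constant times $L^{d-1/4}$. By Hoeffding's inequality, it has conditional probability at most $\exp(-cL^{d-1/2})$. Corollary 10 lets us discard this range.

By (5) and (2),
$$(1-o(1))\,n_g\le r^{g+1}\sum_{k\ge k_-}p^{\gamma k^{1-1/d}}e^{O(k^{1-1/d-1/(60d)})}\le r^g\,p^{\gamma k_*^{1-1/d}}e^{O(g^{1-1/d-1/(60d)})}.$$
Together with (6), this proves the first statement of Theorem 1.

### Proof of Theorem 2

We may assume $\varepsilon<1/3$. Fix $\varepsilon'>0$ sufficiently small in terms of $\varepsilon$ and $d$. By (2), we may discard the range $k>(1+\varepsilon')k_*$. By (3), we may discard the event $|Z\triangle T_{(d!k)^{1/d}}|>\varepsilon'k$. In all remaining cases $k\asymp g$, and
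$$|Z\triangle T_{2\ell}|=O(\varepsilon'g),\qquad|K_0\setminus T_\ell|\le|Y\setminus T_{2\ell}|=O(\varepsilon'g). \tag{18}$$
The inequality for $K_0$ uses Proposition 9(i).

Fix a pair $(K_0,Y)$ as in (18), and condition on $X\cap K_0=\emptyset$. All but $O(\varepsilon'g)$ points outside $T_\ell$ then belong to $X$ independently with probability $p$. By Corollary 10, it suffices to bound by $e^{-cg}$, for some fixed $c>0$, the conditional probability that $\mathcal G$, (18) and $Z\subseteq H$ hold while one of (a)–(c) fails.

(a) If (a) fails, then $X$ contains a point $a$ with $\|a\|<(1-\varepsilon)\ell$. Let $\Sigma=T_{(1+\varepsilon)\ell}\setminus T_\ell$. Then $a+(X\cap\Sigma)\subseteq T_{2\ell}\setminus Z$, so $|X\cap\Sigma|=O(\varepsilon'g)$. The conditional mean of $|X\cap\Sigma|$ is at least a constant times $\varepsilon g$, so Hoeffding's inequality gives the required bound.

(b) If (a) holds, no sum of three or more points of $X$ lies in $T_{2\ell}$. So every point of $(S\setminus X)\cap W$ lies in $T_{2\ell}\setminus Z$, and $|S\cap W|=|X\cap W|+O(\varepsilon'g)$. The conditional mean of $|X\cap W|$ is $p|W|+O(\varepsilon'g)$, and Hoeffding's inequality applies again.

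(c) The gaps lie in $Z$, so the first assertion follows from (18). For the second, let $z\in H$ have $\|z\|\ge(2+\varepsilon)\ell$ and all $z_i\ge\varepsilon\ell$. The integer points $y$ with $|y_i-z_i/2|\le\varepsilon\ell/(2d)$ for all $i$ lie in $\mathbb N^d\setminus T_\ell$. They form at least a constant times $\varepsilon^dg$ disjoint pairs $\{y,z-y\}$, and at least half of these pairs avoid $K_0$. So the conditional probability that $z\in Z$ is exponentially small in $g$. A union bound over $z\in H$ finishes the proof. ∎

### The ratio $n_{g+1}/n_g$

Let
$$W=\{y\in\mathbb N^d:1.4\,\ell\le\|y\|\le1.6\,\ell,\ \min_iy_i\ge\ell/d\}.$$
Then $|W|\asymp g$. We count in two ways the pairs of GNSs $(S,S')$ in which $S$ has genus $g$ and $S'=S\setminus\{y\}$ for some $y\in S\cap W$. Replacing $g$ by $g+1$ changes $\ell$ by a factor $1+o(1)$. So Theorem 2 applies to $W$ in both genera, with arbitrarily small $\varepsilon$.

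For almost every $S$ of genus $g$, part (a) shows that no point of $W$ is a sum of two nonzero elements of $S$. So every $y\in S\cap W$ can be removed. By (b), the number of pairs is $(p+o(1))|W|\,n_g$.

For almost every $S'$ of genus $g+1$, every gap $y\in W$ can be added. Indeed, if $s\in S'\cup\{y\}$ is nonzero, then (a) gives $\|y+s\|\ge2.3\,\ell$. All coordinates of $y+s$ are at least $\ell/d$, so $y+s\in S'$ by (c). By (b), the number of pairs is $(q+o(1))|W|\,n_{g+1}$.

Hence $n_{g+1}/n_g\to p/q=r$. This completes the proof of Theorem 1. ∎

**Remark.** The exponent $1/(60d)$ has not been optimized. The argument does not determine $n_g$ up to a factor $1+o(1)$, which Zhai's theorem does for $d=1$.
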